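# Learning Gaussian process hyperparameters from minibatches

Claude

*Autonomous unpublished manuscript*

## Abstract

We study stochastic gradient estimation of the covariance parameters of a Gaussian process when each step sees only $m$ of the $n$ noisy observations. We prove a convergence theorem that allows arbitrary batch distributions and sums of kernels, and complement it with lower bounds. For the Matérn process of smoothness $\nu$ on $[0,1]^d$ this gives the exact order of the error in the signal variance under uniform, nearest neighbour and cell sampling, and answers the question of Chen, Zheng, Al Kontar and Raskutti on nearby sampling. Nearest neighbour batches lead to a consistent estimator only if $m\gg n^{2\nu/(2\nu+d)}$. The best batches have an intermediate diameter, and their squared error $m^{-2d/(4\nu+d)}$ cannot be improved by any batch distribution. We also determine, for all $n$, $m\ge2$ and $K$, the minimax rate among estimators that add up $K$ arbitrary functions of $m$ observations. It is attained by a multiscale estimator, which reaches the accuracy of the full data even with batches of size two.

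## 1 Introduction

The covariance parameters of a Gaussian process (GP) regression model are usually fitted by maximising the marginal likelihood [15]. One evaluation of this likelihood takes $O(n^3)$ operations. Large data sets are therefore handled by approximations, such as composite likelihoods [19], conditioning on a few neighbours [20, 16], covariance tapering [10], or stochastic gradient descent (SGD) on the likelihoods of small batches [12, 6]. This paper is mainly about the last approach, although our lower bound on the information applies to all four.

Minibatch training of a GP differs from SGD for independent data. All batches come from one realisation of the process, so their errors need not average out, and the way they are drawn affects the limit of the algorithm. Two rules are in common use. Uniform sampling takes $m$ observations at random from the whole data set. Nearby sampling takes observations that are close to each other, typically a random design point and its $m-1$ nearest neighbours.

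The main theoretical results are due to Chen, Zheng, Al Kontar and Raskutti [6] and concern uniform sampling. For kernels with exponentially decaying eigenvalues they show that the signal and noise variances are recovered. For sufficiently fast polynomial decay, which includes smooth Matérn kernels, they recover only the noise variance, with squared error at best $O(K^{-1}+m^{-1/2+\varepsilon})$ after $K$ steps. They recommend nearby sampling on the basis of experiments and a curvature calculation. Their Section 7 poses as open problems to prove convergence under nearby sampling, to choose the sampling rule according to the kernel, and to treat sums of kernels without their additional structural assumption. Recent work on related algorithms assumes that the minibatch bias decays [5], or lets the domain grow [3].

For the full data the theory on a fixed domain is well developed. In dimensions $d\le3$ only one combination of the Matérn variance and length scale can be estimated [21], while for $d\ge5$ they can be separated [1]. With noise, the likelihood estimates this combination at the rate $n^{-d/(4\nu+2d)}$; see [7, 18, 9], and [13, 11] for estimators based on quadratic variations. Much less is known about estimators built from small subsets. For the noiseless Ornstein–Uhlenbeck process, [2] shows that pairwise likelihood can be inconsistent.

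We prove a convergence theorem for general batch distributions and sums of kernels. In it, the statistical error is governed by the canonical correlations between two independent batches. For Matérn kernels of any smoothness and dimension we evaluate this error, prove a matching lower bound, and identify the optimal batch distribution. It is neither uniform nor, in general, nearest neighbour sampling. We then allow arbitrary functions of the batches in place of likelihood gradients. We show that with $K$ batches of size $m$ the best possible squared error for the signal variance is of the order $1/I_{n,m,K}$, where

$$
I_{n,m,K}=\min\Big\{n^{\frac d{2\nu+d}},\ (Km)^{\frac d{2\nu+d}},\ (Km^2)^{\frac d{4\nu+d}}\Big\}. \tag{1}
$$

For $d\ge5$ we also obtain the optimal rate for the length scale.

Section 2 introduces the model and states the general upper and lower bounds. Section 3 applies them to the Matérn process, first for likelihood gradients and then for general estimators. Section 4 discusses the scope of the results. The general theorems are proved in Appendix A, and the results on the Matérn process in Appendix B.

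For a matrix $D$ we write $D_B$ for the principal submatrix indexed by $B$, and $\|D\|_F$, $\|D\|_{op}$ and $\|D\|_{\max}$ for the Frobenius norm, the operator norm and the largest absolute entry. For positive definite $\Sigma$ we set $\|D\|_\Sigma=\|\Sigma^{-1/2}D\Sigma^{-1/2}\|_F$. The symbol $\preceq$ denotes the semidefinite order. The symbols $\lesssim$ and $\asymp$ denote inequality and equivalence up to constants that do not depend on $n$, $m$, $K$ or the true parameter.

## 2 Minibatch estimation of covariance parameters

We observe

$$
Y_i=f(x_i)+Z_i,\qquad Z_i\stackrel{iid}{\sim}\mathcal N(0,v),\qquad i=1,\dots,n, \tag{2}
$$

where the design points $x_i$ are fixed and $f$ is a centered GP independent of the errors. We write $\Sigma$ for the true covariance matrix of $Y=(Y_1,\dots,Y_n)$. A batch is a nonempty set $B\subset\{1,\dots,n\}$. Batches may be selected with the help of the design, but independently of $Y$. Throughout, $0<a<b$ are fixed bounds on the parameters.

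### 2.1 Convergence of likelihood gradient iterations

Let the covariance matrix be $\Sigma_\eta=\sum_{l=1}^p\eta_lC_l$, where the $C_l$ are positive semidefinite and $C_p$ is the identity, so that $\eta_p=v$. The true value $\eta_0$ belongs to a product $\Theta$ of closed subintervals of $[a,b]$. We allow an interval to be a single point, which corresponds to a known parameter.

Let $g_B(\eta)$ be the gradient of the log likelihood of $Y_B$. Given independent batches $B_1,B_2,\dots$ from a distribution $\pi$, a positive diagonal matrix $S=\mathrm{diag}(s_1,\dots,s_p)$ and any starting point in $\Theta$, define

$$
\hat\eta_k=\Pi_\Theta\Big(\hat\eta_{k-1}+\frac\alpha k\,S^{-1}g_{B_k}(\hat\eta_{k-1})\Big), \tag{3}
$$

where $\Pi_\Theta$ is the coordinatewise projection. This is the algorithm of [6], with a projection in place of their assumption that the iterates stay bounded. We write $\mathbb E_\pi$ for expectation over the batches only.

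Two quantities describe the batch distribution. The first is the Fisher information matrix $F_B$ of $Y_B$ at $\eta_0$, with entries $\frac12\mathrm{tr}(\Sigma_B^{-1}C_{l,B}\Sigma_B^{-1}C_{j,B})$. The second is the sum of the squared canonical correlations between two batches,

$$
\chi(B,B')=\big\|\Sigma_B^{-1/2}\,\mathrm{Cov}(Y_B,Y_{B'})\,\Sigma_{B'}^{-1/2}\big\|_F^2 .
$$

**Assumption 1.** The diagonal entries of $F_B$ satisfy $(F_B)_{ll}\le s_l$ for every $B$ in the support of $\pi$, and $\mathbb E_\pi F_B\succeq\gamma S$ for some $\gamma>0$.

The assumption says that the parameters are identified by a typical batch and that $S$ has the scale of the information. It imposes no relation between the eigenvectors of the matrices $C_l$.

**Theorem 2.** *Let Assumption 1 hold and let $\alpha\ge4b^2/(\gamma a^2)$. Then, for $B,B'$ independent draws from $\pi$ and every $K\ge1$,*

$$
\mathbb E\sum_{l=1}^ps_l(\hat\eta_{K,l}-\eta_{0,l})^2\lesssim\frac{\mathrm{tr}\,S}{K^2}+\frac1K+\sum_{l=1}^p\mathbb E_\pi\min\Big\{1,\frac{\chi(B,B')}{s_l}\Big\},
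$$

*with a constant that depends only on $a,b,p,\gamma$ and $\alpha$.*

The last term never exceeds $p$, so after sufficiently many steps the iteration is, up to a constant, at least as accurate as a single batch. It is more accurate if different batches are weakly correlated. The proof is given in Section A.1.

### 2.2 Lower bounds

We first show that the error of likelihood gradients persists however long the iteration runs. Let $\Sigma_\theta=\theta C+vI$, with known $v\in[a,b]$ and true value $\theta_0\in[a,b]$. Write $\lambda_j(C_B)$ for the eigenvalues of $C_B$ and define

$$
J_B=\sum_j\min\{1,\lambda_j(C_B)\}^2,\qquad J=\mathbb E_\pi J_B,\qquad \bar g(\theta)=\mathbb E_\pi g_B(\theta).
$$

Thus $J_B$ counts the components of the signal that are visible above the noise in the batch $B$. The random function $\bar g$ is the gradient of the objective that (3) optimises. It is also the score of the composite likelihood with weights $\pi(B)$.

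**Theorem 3.** *Suppose that $\tau^2=\mathrm{Var}\,\bar g(\theta_0)>0$. There is $c>0$, depending only on $a$ and $b$, such that with probability at least $1/40$ the function $\bar g$ has no zero in $\{\theta\in[a,b]:|\theta-\theta_0|\le c\tau/J\}$. On this event the iteration (3) on $[a,b]$ almost surely does not converge to a point of this set that lies in $(a,b)$.*

Next we drop the restriction to likelihoods. We call

$$
T=\sum_{k=1}^Kt_k(Y_{B_k}),\qquad |B_k|\le m,
$$

an *$(m,K)$-statistic*. The functions $t_k$ are arbitrary, subject to square integrability. The batches and the functions may be random and dependent on each other, provided they are independent of $Y$. Any estimating function that is a sum over $K$ batches, evaluated at the true parameter, is of this form.

If the covariance matrix is perturbed in a symmetric direction $D$, then the score of the full data is $\ell_D=\frac12\big(Y^T\Sigma^{-1}D\Sigma^{-1}Y-\mathrm{tr}\,\Sigma^{-1}D\big)$. The Godambe information of $T$ in this direction is

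$$
\mathcal I(T;D)=\mathrm{Cov}(T,\ell_D)^2/\mathrm{Var}\,T ,
$$

with $0/0=0$. This is the usual measure of efficiency for approximate likelihoods [16, 19].

**Theorem 4.** *Let $\Sigma\succeq vI$. For every $(m,K)$-statistic $T$ and every decomposition $D=D_1+D_2$ into symmetric matrices,*

$$
\sqrt{2\,\mathcal I(T;D)}\le\|D_1\|_\Sigma+\min\Big\{\frac{m\sqrt K}{v}\|D_2\|_{\max},\ \max_{|U|\le Km}\|D_{2,U}\|_{\Sigma_U}\Big\}.
$$

*Moreover, let $u\mapsto\Sigma_u$ be a smooth positive definite family on a compact interval of length $\ell$, and suppose that $\mathcal I(T;\partial_u\Sigma_u)\le I$ under every $\Sigma_u$. Then $\sup_u\mathbb E_u(T-u)^2\ge(2/\ell+\sqrt I)^{-2}$.*

Theorems 3 and 4 are proved in Sections A.2 and A.3.

## 3 The Matérn process

We now take $x_i\in[0,1]^d$ and $\Sigma=\theta C+vI$, where

$$
C_{ij}=\int_{\mathbb R^d}e^{\mathrm i\omega\cdot(x_i-x_j)}\Phi(\omega)\,d\omega,\qquad \Phi(\omega)=(\kappa+|\omega|^2)^{-\nu-d/2}. \tag{4}
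$$

The smoothness $\nu>0$ is known, and $\theta,v,\kappa\in[a,b]$. Here $\kappa$ is the squared inverse length scale. The factor $\theta$ is the microergodic parameter, and for given $\kappa$ it is proportional to the signal variance. Constants may from now on depend on $d,\nu,a,b$, on $\alpha$, and on the constant $c_0$ in the following condition. Dyadic cubes are taken to partition $[0,1]^d$.

**Assumption 5.** There is $c_0\in(0,1]$ such that every dyadic cube of side $h\ge h_n:=n^{-1/(2\nu+d)}$ contains between $c_0nh^d$ and $nh^d/c_0$ design points.

The number $nh_n^d$ is a positive power of $n$. By Chernoff's bound, the assumption therefore holds with probability tending to one for an i.i.d. design whose density is bounded away from zero and infinity.

### 3.1 Uniform and nearby sampling

In this subsection $\kappa$ is known and $\eta=(\theta,v)$, as in [6]. We consider two rules for drawing batches, each with a spatial scale $\rho$.

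- **Cell sampling.** Choose a dyadic cube of side $\rho$ uniformly, and draw $m$ of its design points uniformly without replacement. We require that $m\rho^{2\nu}\ge1$ and that every such cube contains at least $m$ points. The case $\rho=1$ is uniform sampling.
- **Nearest neighbour sampling.** Choose a design point uniformly and add its $m-1$ nearest neighbours, breaking ties arbitrarily. Here we set $\rho=(m/n)^{1/d}$. The condition $m\rho^{2\nu}\ge1$ is then equivalent to $m\ge n^{2\nu/(2\nu+d)}$.

In both cases put

$$
N=(m\rho^{2\nu})^{\frac d{2\nu+d}},\qquad \delta^2=\frac1{N^2}+\frac{\rho^d}N. \tag{5}
$$

**Corollary 6.** *Let Assumption 5 hold, and use cell sampling or nearest neighbour sampling with $m\rho^{2\nu}\ge1$. There are constants $m_0,\alpha_0$ such that, for $m\ge m_0$, $\alpha\ge\alpha_0$, $S=\mathrm{diag}(N,m)$ and $K\ge m$, the iterates (3) satisfy*

$$
\mathbb E(\hat\theta_K-\theta_0)^2\lesssim\delta^2,\qquad \mathbb E(\hat v_K-v_0)^2\lesssim\frac{N^{-1}+\rho^d}m .
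$$

The two terms of $\delta^2$ have different origins. A batch resolves about $N$ components of the signal, so the batches together resolve $N\rho^{-d}$ components, which accounts for the second term. A bounded number of low frequency components are shared by all batches and do not average out, which accounts for the first. The next result shows that both terms are really present, and gives a limit for all other batch distributions.

**Corollary 7.** *Let $v$ be known. For every design in $[0,1]^d$ and every distribution $\pi$ on batches of size at most $m$, the conclusions of Theorem 3 hold with $\tau/J$ replaced by a constant multiple of*

$$
\frac1J+\Big(\frac Jm\Big)^{\frac d{4\nu}}\ \ge\ m^{-\frac d{4\nu+d}}. \tag{6}
$$

*Under Assumption 5 the left side is of the order $\delta$ for the batch distributions of Corollary 6. It is bounded away from zero for nearest neighbour sampling with $m\le n^{2\nu/(2\nu+d)}$.*

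The two corollaries give the following orders for the squared error in $\theta$.

| Batches | Squared error |
|---|---|
| Uniform | $m^{-d/(2\nu+d)}$ |
| Nearest neighbours | $\min\{1,\ n^{4\nu/(2\nu+d)}m^{-2}\}+n^{-d/(2\nu+d)}$ |
| Cells of side $\rho\asymp m^{-1/(4\nu+d)}$ | $m^{-2d/(4\nu+d)}$ |

The last rule is available for $m$ up to a small multiple of $n^{(4\nu+d)/(4\nu+2d)}$, where it reaches the rate of the full data. By (6) it is optimal among all batch distributions. Nearby sampling thus improves on uniform sampling by a power of $m$, provided that the diameter of the batches is matched to $\nu$ and $m$. Nearest neighbour batches are too narrow unless $m$ is a power of $n$. They improve on uniform batches only for $m\gg n^{4\nu/(4\nu+d)}$.

The proofs are in Sections B.1 and B.2.

### 3.2 Optimal use of a budget of batches

By Corollary 7, likelihood gradients cannot be consistent if $m$ stays bounded. Other functions of the batches can. In this subsection $\theta$, $v$ and $\kappa$ are all unknown, and we abbreviate the quantity (1) to $I$.

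**Corollary 8.** *(i) For every design in $[0,1]^d$ and every $(m,K)$-statistic $T$,*

$$
\mathcal I(T;\partial_\theta\Sigma)\lesssim I,\qquad\text{and, if } d\ge5,\qquad \mathcal I(T;\partial_\kappa\Sigma)\lesssim I^{1-4/d}.
$$

*(ii) Let Assumption 5 hold and let $m\ge2$. With the infimum taken over $(m,K)$-statistics and the supremum over $(\theta,v,\kappa)\in[a,b]^3$,*

$$
\inf_T\sup\mathbb E(T-\theta)^2\asymp I^{-1},\qquad\text{and, if } d\ge5,\qquad \inf_T\sup\mathbb E(T-\theta\kappa)^2\asymp I^{-(1-4/d)}.
$$

For $d\ge5$, the ratio of the two estimators, after truncation to the parameter ranges, estimates $\kappa$ with squared error $O(I^{-(1-4/d)})$.

The estimator in (ii) is explicit. On each dyadic cube of side $h\asymp I^{-1/d}$ we form a weighted average of the observations that annihilates polynomials. Its square is estimated without bias from a random batch in the cube, as in an incomplete $U$-statistic [4]. These estimates are averaged over the batches, and a fixed number of scales are combined to cancel the contributions of $v$ and $\kappa$. The combination of scales is an idea from the estimation of volatility under noise [23, 22].

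**Remark 9.** Pairs of observations give the rate of the full data if and only if $K\gtrsim n^{(4\nu+d)/(2\nu+d)}$. The same number of nonzero entries is therefore necessary for a tapered quadratic estimating equation to have information of the full order. A Vecchia likelihood that conditions each observation on $m-1$ other observations has $K=n$. It needs $m\gtrsim n^{\nu/(2\nu+d)}$, however the conditioning sets are chosen. For $d=1$, $\nu=1/2$, $m=2$ and $K\asymp n$ we obtain $I^{-1/2}\asymp n^{-1/6}$, the rate familiar from the two-scales estimator of [23].

Corollary 8 is proved in Section B.3.

## 4 Discussion

We have determined the accuracy of minibatch training for Matérn kernels, including the nearby sampling rule whose analysis was left open in [6]. The general convergence theorem also covers sums of kernels. The decisive feature of a batch is its diameter. A batch should be small enough to resolve high frequencies, and large enough that these outweigh the low frequencies that it shares with all other batches. This does not conflict with the good empirical performance of nearest neighbour batches, since the threshold $n^{2\nu/(2\nu+d)}$ is modest when $d$ is large.

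The results have some limitations. The smoothness $\nu$ is assumed known, and the results on likelihood gradients keep the length scale fixed. In particular, we do not settle the other question of [6], on the length scale of the squared exponential kernel. Corollary 7 concerns stationary points and limits, not iterations that are stopped early. Finally, Corollary 8 restricts the form of an estimator and not its running time. It does not cover methods that first aggregate many observations, as inducing variable methods do. Nor does it count the cost of computing weights that depend only on the design.

## A Proofs of the general results

We use three elementary facts. For symmetric $A$ and $D$,

$$
\mathrm{Var}(Y^TAY)=2\|A\|_{\Sigma^{-1}}^2,\qquad |\mathrm{tr}(AD)|\le\|A\|_{\Sigma^{-1}}\|D\|_\Sigma, \tag{7}
$$

and $\Sigma\preceq c\Sigma'$ implies $\|D\|_{\Sigma'}\le c\|D\|_\Sigma$.

### A.1 Proof of Theorem 2

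Write $|u|_S^2=u^TSu$ and $A_{B,l}(\eta)=\Sigma_{\eta,B}^{-1}C_{l,B}\Sigma_{\eta,B}^{-1}$. Because $\Sigma_\eta$ is linear in $\eta$,

$$
g_B(\eta)=F_B(\eta)(\eta_0-\eta)+\xi_B(\eta),\qquad
\xi_{B,l}(\eta)=\tfrac12\big(Y_B^TA_{B,l}(\eta)Y_B-\mathrm{tr}\,A_{B,l}(\eta)\Sigma_B\big),
$$

where $F_B(\eta)$ is the Fisher information at $\eta$. We have $u^TF_B(\eta)u=\frac12\|\sum_lu_lC_{l,B}\|^2_{\Sigma_{\eta,B}}$ and $(a/b)\Sigma\preceq\Sigma_\eta\preceq(b/a)\Sigma$. Assumption 1 therefore gives, for all $\eta\in[a,b]^p$,

$$
\mathbb E_\pi F_B(\eta)\succeq\mu S,\qquad F_B(\eta)\preceq\Lambda S,\qquad \mu=\gamma a^2/b^2,\quad\Lambda=pb^2/a^2 .
$$

Define $\Xi=\sup_\eta|\mathbb E_\pi\xi_B(\eta)|^2_{S^{-1}}$ and $\Omega=\mathbb E_\pi\sup_\eta|\xi_B(\eta)|^2_{S^{-1}}$. We show below that

$$
\mathbb E\,\Xi\lesssim\sum_l\mathbb E_\pi\min\{1,\chi(B,B')/s_l\},\qquad\mathbb E\,\Omega\lesssim1. \tag{8}
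$$

We use the standard recursion for stochastic approximation [14], conditionally on $Y$. Let $e_k=|\hat\eta_k-\eta_0|_S^2$ and $\alpha_k=\alpha/k$. The projection does not increase the distance to $\eta_0$, and $B_k$ is independent of $Y,B_1,\dots,B_{k-1}$. Hence

$$
\mathbb E(e_k\mid Y,B_1,\dots,B_{k-1})\le(1-\mu\alpha_k+2\Lambda^2\alpha_k^2)\,e_{k-1}+\alpha_k\Xi/\mu+2\alpha_k^2\Omega .
$$

Here we used $2u^T\xi\le\mu|u|_S^2+|\xi|_{S^{-1}}^2/\mu$. For $k\ge k_0:=\lceil4\Lambda^2\alpha/\mu\rceil$ the factor in brackets is at most $1-\mu\alpha/(2k)\le1-2/k$. Taking expectations and multiplying by $k(k-1)$, we get

$$
k(k-1)\,\mathbb Ee_k\le(k-1)(k-2)\,\mathbb Ee_{k-1}+k\alpha\,\mathbb E\,\Xi/\mu+2\alpha^2\,\mathbb E\,\Omega .
$$

We sum over $k_0\le k\le K$ and use that $e_k\le b^2\,\mathrm{tr}\,S$ for every $k$. The latter bound also covers $K<k_0$. This gives $\mathbb Ee_K\lesssim\mathrm{tr}\,S/K^2+\mathbb E\,\Xi+\mathbb E\,\Omega/K$, and the theorem follows from (8).

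**Proof of (8).** Applying the one-dimensional Sobolev inequality in each coordinate gives

$$
\sup\varphi^2\lesssim\sum_{\beta\in\{0,1\}^p}\int(\partial^\beta\varphi)^2
$$

for smooth functions $\varphi$ on $[a,b]^p$. It therefore suffices to show, for every fixed $\beta$ and $\eta$, that

$$
\big|\mathrm{Cov}\big(\partial^\beta\xi_{B,l}(\eta),\partial^\beta\xi_{B',l}(\eta)\big)\big|\lesssim\min\{s_l,\chi(B,B')\}. \tag{9}
$$

Indeed, averaging (9) over $B$ and $B'$ bounds $\mathbb E\,\Xi$, and taking $B=B'$ bounds $\mathbb E\,\Omega$.

The matrices $V_j=\Sigma_{\eta,B}^{-1/2}C_{j,B}\Sigma_{\eta,B}^{-1/2}$ satisfy $\|V_j\|_{op}\le1/a$ and $\|V_j\|_F^2\lesssim s_j$. The matrix $\Sigma_{\eta,B}^{1/2}(\partial^\beta A_{B,l})\Sigma_{\eta,B}^{1/2}$ is a signed sum of boundedly many products of the $V_j$, each of which contains $V_l$. Consequently $\tilde A_B=\Sigma_B^{1/2}(\partial^\beta A_{B,l})\Sigma_B^{1/2}$ satisfies $\|\tilde A_B\|_{op}\lesssim1$ and $\|\tilde A_B\|_F^2\lesssim s_l$.

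The covariance in (9) equals $\frac12\mathrm{tr}(\tilde A_B\Gamma\tilde A_{B'}\Gamma^T)$, where $\Gamma=\Sigma_B^{-1/2}\mathrm{Cov}(Y_B,Y_{B'})\Sigma_{B'}^{-1/2}$. Since $\|\Gamma\|_{op}\le1$, the absolute value of the trace is at most $\|\tilde A_B\|_F\|\tilde A_{B'}\|_F$. It is also at most $\|\tilde A_B\|_{op}\|\tilde A_{B'}\|_{op}\|\Gamma\|_F^2$. This proves (9). ∎

### A.2 Proof of Theorem 3

The variable $\bar g(\theta_0)$ is a centered Gaussian quadratic form, so its fourth moment is at most $15\tau^4$. By the Paley–Zygmund inequality, $|\bar g(\theta_0)|\ge\tau/2$ with probability at least $3/80$.

In an eigenbasis of $C_B$, with eigenvalues $\lambda_j$ and standard normal variables $z_j$ that do not depend on $\theta$,

$$
g_B'(\theta)=\frac12\sum_j\frac{\lambda_j^2}{(\theta\lambda_j+v)^2}\Big(1-2\,\frac{\theta_0\lambda_j+v}{\theta\lambda_j+v}\,z_j^2\Big).
$$

Hence $\mathbb E\sup_\theta|\bar g'(\theta)|\lesssim J$. By Markov's inequality the supremum is at most $c_1J$, for a constant $c_1$, except with probability $1/80$. When both events hold, $\bar g$ has no zero within distance $\tau/(4c_1J)$ of $\theta_0$.

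For the last assertion, condition on $Y$. The gradients are then uniformly bounded, and the martingale $\sum_kk^{-1}(g_{B_k}-\bar g)(\hat\theta_{k-1})$ converges almost surely. If $\hat\theta_k\to\theta^*\in(a,b)$, then the projection is eventually inactive, so $\sum_kk^{-1}\bar g(\hat\theta_{k-1})$ converges. This forces $\bar g(\theta^*)=0$. ∎

### A.3 Proof of Theorem 4

First let the batches and the functions be deterministic. Extend an orthonormal basis of the linear span of the coordinates of $Y_{B_k}$ to an orthonormal basis of the span of all the $Y_i$, and expand $t_k(Y_{B_k})$ in Hermite polynomials. This shows that its component in the second Wiener chaos is $Y^TA_kY-\mathrm{tr}\,A_k\Sigma$, for a symmetric matrix $A_k$ supported on $B_k\times B_k$.

Put $A=\sum_kA_k$. Since $\ell_D$ belongs to the second chaos,

$$
\mathrm{Cov}(T,\ell_D)=\mathrm{tr}(AD),\qquad\mathrm{Var}\,T\ge2\|A\|_{\Sigma^{-1}}^2 .
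$$

By (7), $|\mathrm{tr}(AD_1)|\le\|A\|_{\Sigma^{-1}}\|D_1\|_\Sigma$. The matrix $A$ has at most $Km^2$ nonzero entries, and $\|A\|_F\le\|A\|_{\Sigma^{-1}}/v$. Therefore

$$
|\mathrm{tr}(AD_2)|\le m\sqrt K\,\|D_2\|_{\max}\,\|A\|_{\Sigma^{-1}}/v .
$$

Finally, $A$ is supported on $U\times U$ for $U=\bigcup_kB_k$, and $|U|\le Km$. Applying (7) to $Y_U$ gives $|\mathrm{tr}(AD_2)|\le\|A\|_{\Sigma^{-1}}\|D_{2,U}\|_{\Sigma_U}$. These bounds prove the inequality.

For a randomised statistic we condition on the randomisation. The covariance with $\ell_D$ is the mean of the conditional covariances, and the mean conditional standard deviation is at most $(\mathrm{Var}\,T)^{1/2}$. So the inequality remains valid.

For the second assertion, suppose that the risk is everywhere at most $r^2$. The derivative of $u\mapsto\mathbb E_uT$ is the covariance of $T$ with the score, so its absolute value is at most $r\sqrt I$. The bias at each endpoint is at most $r$. Hence $\ell-2r\le\ell r\sqrt I$, as claimed. ∎

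## B Proofs for the Matérn process

For an even integrable function $\Psi$, let $[\Psi]$ be the matrix (4) with $\Psi$ in place of $\Phi$. Put $C_{\le R}=[\Phi1_{|\omega|\le R}]$ and $C_{>R}=C-C_{\le R}$. Both matrices are positive semidefinite, and $\|C_{>R}\|_{\max}\lesssim R^{-2\nu}$.

We need two consequences of Lemma 10 below. If the points of $B$ lie in a ball of radius $r$, then

$$
J_B\lesssim\mathrm{tr}(\Sigma_B^{-1}C_B)\lesssim1+(|B|\,r^{2\nu})^{\frac d{2\nu+d}}. \tag{10}
$$

Indeed, we may assume $r\le\sqrt d$. The lemma and the bound on $C_{>R}$ then bound the trace by a multiple of $1+(rR)^d+|B|R^{-2\nu}$, and we take $R^{2\nu+d}=|B|/r^d$. Next, the eigenvalues of $\Sigma^{-1}C_{\le R}$ lie in $[0,1/a]$. Hence the lemma with $r=\sqrt d$ gives

$$
\|C_{\le R}\|_\Sigma^2\lesssim\mathrm{tr}(\Sigma^{-1}C_{\le R})\lesssim R^d,\qquad R\ge1. \tag{11}
$$

### B.1 Proof of Corollary 6

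We show below that, for both sampling rules, there is $r\asymp\rho$ such that every batch lies in a ball of radius $r$, and

$$
\Pr\big(\mathrm{dist}(B,B')<r\big)\lesssim\rho^d,\qquad\mathbb E_\pi J_B\gtrsim N. \tag{12}
$$

Here $\mathrm{dist}$ is the smallest distance between design points of the two batches.

The entries $F_{11},F_{12},F_{22}$ of $F_B$ are $\frac12\sum_j\lambda_j^q/(\theta_0\lambda_j+v_0)^2$ for $q=2,1,0$ respectively. By (10), $F_{11}$, $F_{12}$ and the number of eigenvalues above one are all $O(N)$. Since $N\le m^{d/(2\nu+d)}=o(m)$, it follows that $F_{22}\asymp m$ for $m\ge m_0$. By (12), $\mathbb E_\pi F_{11}\asymp N$. The off-diagonal entry is $o(\sqrt{Nm})$, so $\mathbb E_\pi F_B\succeq c\,\mathrm{diag}(N,m)$ for some $c>0$ once $m_0$ is large.

Thus Assumption 1 holds after multiplying $S$ and $\alpha$ by a common constant, which does not change the iteration. By Lemma 12, $\chi(B,B')\lesssim1$ whenever $\mathrm{dist}(B,B')\ge r$. Theorem 2 and (12) now give, for $K\ge m\ge N$,

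$$
\mathbb E\big[N(\hat\theta_K-\theta_0)^2+m(\hat v_K-v_0)^2\big]\lesssim\frac m{K^2}+\frac1K+\rho^d+\frac1N\lesssim\rho^d+\frac1N .
$$

This is the assertion.

**Proof of (12) for cell sampling.** The first bound is clear with $r=\rho\sqrt d$. For the second, put $h_*=(\rho^d/m)^{1/(2\nu+d)}$. The conditions on $m$ give $\rho^{-2\nu}\le m\le n\rho^d$, so $h_n\le h_*\le\rho$. Let $h$ be the smallest dyadic number with $h\ge h_*$.

The chosen cube has $(\rho/h)^d\asymp N$ dyadic subcubes of side $h$. The number of batch points in a given subcube is hypergeometric, with mean $\mu\ge c_0^2m(h/\rho)^d\ge c_0^2h^{-2\nu}$ and variance at most $\mu$. By the Paley–Zygmund inequality it is at least $\mu/2$ with probability bounded away from zero. Lemma 11 then yields $\mathbb E_\pi J_B\gtrsim N$.

**Proof of (12) for nearest neighbour sampling.** Here $\rho\ge h_n$ and $N=(\rho/h_n)^d$. By Assumption 5, the central point of the batch lies in a dyadic cube of side $O(\rho)$ that contains at least $m$ points. The batch therefore lies within a distance $r\asymp\rho$ of its central point. A ball of radius $3r$ contains $O(n\rho^d)$ design points, which gives the first bound.

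If $\rho/h_n$ is bounded, the second bound follows from $\lambda_{\max}(C_B)\ge C_{ii}\gtrsim1$. Otherwise choose a dyadic number $h_1\ge h_n$, with $h_1\asymp\rho$, so small that every ball of radius $h_1\sqrt d$ contains fewer than $m$ design points. The batch then contains all points of the dyadic cube of side $h_1$ in which its central point lies. This cube has of the order $N$ subcubes of side $h\in[h_n,2h_n)$, each with at least $c_0nh^d\ge c_0h^{-2\nu}$ points. Lemma 11 applies again. ∎

### B.2 Proof of Corollary 7

Let $A_B=\Sigma_B^{-1}C_B\Sigma_B^{-1}$, padded with zeros, and let $A=\mathbb E_\pi A_B\succeq0$. Then $\tau^2=\frac12\|A\|_{\Sigma^{-1}}^2$. In view of Theorem 3 it suffices to prove that

$$
\tau\gtrsim1,\qquad\tau\gtrsim J\,(J/m)^{d/(4\nu)}. \tag{13}
$$

The inequality in (6) follows by considering the cases $J\le m^{d/(4\nu+d)}$ and $J\ge m^{d/(4\nu+d)}$.

For the batch distributions of Corollary 6 we have $J\asymp N$, by (10) and (12), and $(N/m)^{d/(2\nu)}=\rho^d/N$. Nearest neighbour batches with $m\le n^{2\nu/(2\nu+d)}=h_n^{-2\nu}$ have radius $O(h_n)$, by Assumption 5, so that $J\lesssim1$ by (10). This gives the remaining assertions.

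**Proof of (13).** Let $\mathbf 1$ be the vector of ones. Applying (16) below to a smooth function that equals one on $[0,1]^d$ gives $C\succeq c\,\mathbf 1\mathbf 1^T$ for some $c>0$. Hence

$$
\|A\|_{\Sigma^{-1}}\ge\|A^{1/2}\Sigma A^{1/2}\|_{op}\gtrsim\mathbf 1^TA\mathbf 1\gtrsim\mathbb E_\pi(\mathbf 1^T\Sigma_B^{-1}\mathbf 1)^2 .
$$

By the Cauchy–Schwarz inequality, $\mathbf 1^T\Sigma_B^{-1}\mathbf 1\ge1/\Sigma_{ii}\gtrsim1$ for any $i\in B$. This proves the first bound.

For the second, note that $\mathrm{tr}(AC)\asymp J$. Since $\|A_B\|_{op}\le1/(4a^2)$, we also have $\mathrm{tr}(AC_{>R})\lesssim mR^{-2\nu}$. Choose $R^{2\nu}$ to be a sufficiently large multiple of $m/J\ge1$. Then, by (7) and (11),

$$
J\lesssim\mathrm{tr}(AC_{\le R})\lesssim\tau R^{d/2},
$$

which is the second bound. ∎

### B.3 Proof of Corollary 8

**The lower bounds.** Put $R=I^{1/d}\ge1$. By the definition of $I$,

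$$
\min\{Km^2R^{-4\nu},\ \min(n,Km)R^{-2\nu}\}\le R^d. \tag{14}
$$

For $D=\partial_\theta\Sigma=C$ we apply Theorem 4 with $D_1=C_{\le R}$ and $D_2=C_{>R}$. We have $\|D_2\|_{\max}\lesssim R^{-2\nu}$ and

$$
\|D_{2,U}\|^2_{\Sigma_U}\le a^{-1}\mathrm{tr}(\Sigma_U^{-1}D_{2,U})\lesssim|U|R^{-2\nu}.
$$

Together with (11) and (14) this gives $\mathcal I(T;D)\lesssim R^d$.

The matrix $\partial_\kappa\Sigma$ is a bounded multiple of $[\Psi]$, for $\Psi=\Phi/(\kappa+|\omega|^2)$. We split it at the same frequency $R$. The norm $\|\cdot\|_\Sigma$ is monotone on positive semidefinite matrices. By (11), the unit ball of frequencies therefore contributes $O(1)$ to $\|D_1\|_\Sigma$, and the shell $2^{j-1}<|\omega|\le2^j$ contributes $O(4^{-j}2^{jd/2})$. For $d\ge5$ the sum is $O(R^{d/2-2})$. Since $\Psi\le R^{-2}\Phi$ for $|\omega|>R$, both norms of $D_2$ gain a factor $R^{-2}$. Hence $\mathcal I(T;\partial_\kappa\Sigma)\lesssim R^{d-4}$.

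This proves (i). The lower bounds in (ii) follow from the second part of Theorem 4, by varying one parameter at a time.

**Reduction of the upper bounds.** If $I$ is bounded, a constant estimator suffices, so we assume that $I$ is large. Suppose that $K<I$. We then split every batch into $k=\lceil I/K\rceil$ batches of size $m'=\lfloor m/k\rfloor$, and note that an $(m',Kk)$-statistic is an $(m,K)$-statistic. Since $Km\ge I^{1+2\nu/d}$, we have $m'\ge I^{2\nu/d}/4\ge2$. In all cases we may thus assume that

$$
m\ge2,\qquad K\ge I,\qquad Km^2\gtrsim I^{1+4\nu/d}.
$$

**One scale.** Let $L=\lceil d/4\rceil$. Lemma 13 provides a constant $M_0$ and, for every dyadic cube $Q$ of side $h\ge M_0h_n$, bounded weights $w_i$. Let $n_Q$ be the number of design points in $Q$, and let $u_Q\in\mathbb R^n$ have entries $w_i/n_Q$ in $Q$ and zero elsewhere.

Draw $Q$ uniformly among the cubes of side $h$. Draw indices $i_1,\dots,i_m$ independently and uniformly from its design points, and put

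$$
t_h=\frac{h^{-2\nu}}{m(m-1)}\sum_{k\ne k'}w_{i_k}w_{i_{k'}}Y_{i_k}Y_{i_{k'}} .
$$

This is a function of at most $m$ observations, and $\mathbb E(t_h\mid Y)=h^{d-2\nu}\sum_Q(u_Q^TY)^2$.

By Lemma 13, the covariance matrix of the $h^{-d}$ variables $u_Q^TY$ has operator norm $O(h^{2\nu}+1/(nh^d))=O(h^{2\nu})$. Its squared Frobenius norm is therefore $O(h^{4\nu-d})$, and so $\mathrm{Var}\,\mathbb E(t_h\mid Y)\lesssim h^d$.

Given $Y$ and $Q$, the variable $w_{i_1}Y_{i_1}$ has mean $u_Q^TY$ and a variance that we denote by $V_Q$. The variance formula for $U$-statistics gives

$$
h^{4\nu}\,\mathbb E(t_h^2\mid Y,Q)=(u_Q^TY)^4+\frac{4(u_Q^TY)^2V_Q}m+\frac{2V_Q^2}{m(m-1)}\lesssim(u_Q^TY)^4+\frac{V_Q^2}{m^2}.
$$

Here $\mathbb E(u_Q^TY)^4\lesssim h^{4\nu}$ and $\mathbb EV_Q^2\lesssim1$. Let $T_h$ be the average of $\lfloor K/(L+1)\rfloor$ copies of $t_h$, computed from independent draws on the same data. For $h\asymp I^{-1/d}$ we obtain

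$$
\mathrm{Var}\,T_h\lesssim h^d+\frac1K+\frac{h^{-4\nu}}{Km^2}\lesssim\frac1I. \tag{15}
$$

**Combining the scales.** Write $\sigma=\nu+d/2$ and $C^{(j)}=[(1+|\omega|^2)^{-\sigma-j}]$. Taylor expansion in $\kappa$ gives, uniformly in $\omega$ and in the parameters,

$$
\theta\Phi(\omega)=\sum_{j=0}^{L-1}\beta_j(1+|\omega|^2)^{-\sigma-j}+O\big((1+|\omega|^2)^{-\sigma-L}\big),\qquad\beta_j=\theta\binom{-\sigma}j(\kappa-1)^j .
$$

Put $\beta_{-1}=v$ and let $C^{(-1)}$ be the identity matrix. By Lemma 13,

$$
\mathbb ET_h=\sum_{j=-1}^{L-1}\beta_j\mu_j(h)+O(h^{2L}),\qquad\mu_j(h)=h^{d-2\nu}\sum_Qu_Q^TC^{(j)}u_Q .
$$

The numbers $\mu_j(h)$ do not depend on the unknown parameters. They satisfy $\mu_j(h)\asymp h^{2j}$ for $j\ge0$, and $\mu_{-1}(h)\asymp n^{-1}h^{-2\nu-d}$.

Let $h$ be the smallest dyadic number with $h\ge M_0I^{-1/d}$, and note that $I^{-1/d}\ge h_n$. We use the scales $M^ih$ for $i=0,\dots,L$, where $M$ is a power of two. Consider the square matrix $\mathsf M$ with entries $\mu_j(M^ih)/\mu_j(h)$. Up to constants that do not depend on $M$, these entries equal $M^{ie_j}$, where the exponents $e_{-1}=-2\nu-d$ and $e_j=2j$, $j\ge0$, are strictly increasing.

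By the rearrangement inequality, the diagonal term in the expansion of $\det\mathsf M$ has a strictly higher power of $M$ than all other terms. We fix $M$ so large that this term dominates. Then $\mathsf M^{-1}$ has bounded entries, and $M^Lh\le1$ for large $I$.

Define the estimators $\hat\beta_j$ as the solution of the linear system

$$
\sum_{j=-1}^{L-1}\hat\beta_j\,\mu_j(M^ih)=T_{M^ih},\qquad i=0,\dots,L .
$$

Every linear combination of the $\hat\beta_j$ is an $(m,K)$-statistic. By (15) and $4L\ge d$,

$$
\mathbb E(\hat\beta_j-\beta_j)^2\lesssim h^{-4j}(I^{-1}+h^{4L})\lesssim I^{4j/d-1},\qquad0\le j<L .
$$

Since $\theta=\beta_0$, this gives the first upper bound. For $d\ge5$ we have $L\ge2$ and $\theta\kappa=\beta_0-\beta_1/\sigma$, which gives the second. ∎

### B.4 Technical lemmas

The reproducing kernel Hilbert space $\mathbb H$ of the kernel (4) is the Sobolev space $H^\sigma(\mathbb R^d)$, for $\sigma=\nu+d/2$. The two norms are equivalent uniformly in $\kappa\in[a,b]$. We use the duality formula and the scaling inequality

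$$
(u^TCu)^{1/2}=\sup_{\|g\|_{\mathbb H}\le1}\sum_iu_ig(x_i),\qquad
\Big\|g\Big(\frac{\cdot-z}r\Big)\Big\|_{\mathbb H}^2\lesssim r^{-2\nu}\|g\|_{H^\sigma}^2,\quad0<r\le\sqrt d. \tag{16}
$$

The latter follows by a change of variables in the Fourier transform. Both hold for $C^{(j)}$, $j\ge0$, with $\nu+j$ in place of $\nu$.

The first lemma separates a polynomial part of bounded dimension from a remainder that scales with the size of the set. This device is used in [17] for small ball probabilities of Matérn processes on short intervals.

**Lemma 10.** *If the points of $B$ lie in a ball of radius $r\le\sqrt d$, and $\Psi$ is even with $0\le\Psi\le\Phi$, then*

$$
\mathrm{tr}(\Sigma_B^{-1}[\Psi]_B)\lesssim1+r^d\int\frac{\Psi(\omega)}{\Phi(\omega)}\,d\omega .
$$

*Proof.* Fix an integer $q>\nu$. Let $\mathcal V$ be the space of vectors $u\in\mathbb R^B$ with $\sum_iu_iP(x_i)=0$ for all polynomials $P$ of degree less than $q$. It has bounded codimension. Choose a $\Sigma_B$-orthonormal basis of $\mathcal V$ and extend it to one of $\mathbb R^B$. The trace is the sum of $u^T[\Psi]_Bu$ over this basis. Each added vector contributes at most $1/a$, because $[\Psi]\preceq C\preceq\Sigma/a$.

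The basis vectors of $\mathcal V$ contribute $\int\Psi(\omega)H(\omega)\,d\omega$, where

$$
H(\omega)=\sum_u\Big|\sum_iu_ie^{\mathrm i\omega\cdot(x_i-z)}\Big|^2
$$

and $z$ is the centre of the ball. Suppose that a function $g$ agrees on the ball with $e^{\mathrm i\omega\cdot(x-z)}$, up to a polynomial of degree less than $q$. Then (16), applied to the real and imaginary parts, gives $H(\omega)\le\|g\|_{\mathbb H}^2/a$.

Let $\phi$ be smooth, compactly supported and equal to one on the unit ball, and write $y=(x-z)/r$. For $r|\omega|>1$ take $g=\phi(y)e^{\mathrm ir\omega\cdot y}$. By (16),

$$
H(\omega)\lesssim r^{-2\nu}(r|\omega|)^{2\sigma}\le r^d/\Phi(\omega).
$$

For $r|\omega|\le1$ take the same function, after subtracting from the exponential its Taylor polynomial of degree $q-1$. Then $H(\omega)\lesssim r^{-2\nu}(r|\omega|)^{2q}$. Since $\Psi(\omega)\le|\omega|^{-2\nu-d}$ and $q>\nu$, the integral over $r|\omega|\le1$ is bounded by a constant. ∎

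**Lemma 11.** *If $B$ has at least $\mu>0$ points in each of $k$ distinct dyadic cubes of side $h\le1$, then $J_B\gtrsim k\min\{1,\mu h^{2\nu}\}^2$.*

*Proof.* Keep at least $4^{-d}k$ of the cubes, say $Q_j$ with lower corners $z_j$, such that the integer vectors $z_j/h$ are congruent modulo 4. Let $\phi$ be smooth, equal to one on $[0,1]^d$ and supported in $[-1,2]^d$. For real numbers $y_j$ put $g=\sum_jy_j\phi((\cdot-z_j)/h)$.

The summands have disjoint supports. We apply the scaling inequality in (16) and bound the $H^\sigma$-norm by the $H^{\lceil\sigma\rceil}$-norm. This gives $\|g\|_{\mathbb H}^2\lesssim h^{-2\nu}\sum_jy_j^2$.

Let $u_i=y_j/|B\cap Q_j|$ for the points of $B$ in $Q_j$, and $u_i=0$ otherwise. Then $\sum_iu_ig(x_i)=\sum_jy_j^2$, so (16) gives

$$
u^TCu\gtrsim h^{2\nu}\sum_jy_j^2\ge\mu h^{2\nu}|u|^2 .
$$

These vectors form a space of dimension at least $4^{-d}k$. Hence $C_B$ has that many eigenvalues that are at least a multiple of $\mu h^{2\nu}$. ∎

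**Lemma 12.** *If $B$ and $B'$ each lie in a ball of radius $r$, and $\mathrm{dist}(B,B')\ge r$, then $\chi(B,B')\lesssim1$.*

*Proof.* Necessarily $r\le\sqrt d$. Let $\phi$ be smooth and radial, equal to one for $|y|\le1/2$ and to zero for $|y|\ge1$. We have

$$
\Phi(\omega)=\Phi(\omega)\phi(r\omega)+r^{2\sigma}\tilde\Phi(r\omega),\qquad\tilde\Phi(\zeta)=(\kappa r^2+|\zeta|^2)^{-\sigma}(1-\phi(\zeta)).
$$

Uniformly in $r$, the derivatives satisfy $|\partial^\beta\tilde\Phi(\zeta)|\lesssim(1+|\zeta|)^{-2\sigma-|\beta|}$. By integration by parts, the Fourier transform $G$ of $\tilde\Phi$ is smooth outside the origin, and $(1-\phi)G$ stays in a bounded set of Schwartz functions.

Let $W$ be the inverse transform of $(1-\phi)G$, and put $\Phi^*(\omega)=\Phi(\omega)\phi(r\omega)+r^{2\sigma}W(r\omega)$. Then $\Phi^*$ and $\Phi$ have the same Fourier transform at all $x$ with $|x|\ge r$. Since $\Phi(\omega)\gtrsim r^{2\sigma}(1+r|\omega|)^{-2\sigma}$, we also have

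$$
|\Phi^*(\omega)|\lesssim\Psi(\omega):=\Phi(\omega)(1+r|\omega|)^{-d-1}.
$$

The two batches are disjoint, so the noise does not contribute to their covariance. Writing $e_{\omega,B}=(e^{\mathrm i\omega\cdot x_i})_{i\in B}$, we have

$$
\mathrm{Cov}(Y_B,Y_{B'})=\theta\int\Phi^*(\omega)\,e_{\omega,B}\,\overline{e_{\omega,B'}}^{\,T}\,d\omega .
$$

By the triangle and Cauchy–Schwarz inequalities,

$$
\chi(B,B')\lesssim\Big(\int\Psi(\omega)\,|\Sigma_B^{-1/2}e_{\omega,B}|\,|\Sigma_{B'}^{-1/2}e_{\omega,B'}|\,d\omega\Big)^2\le\mathrm{tr}(\Sigma_B^{-1}[\Psi]_B)\,\mathrm{tr}(\Sigma_{B'}^{-1}[\Psi]_{B'}).
$$

Both traces are bounded by Lemma 10, because $r^d\int\Psi/\Phi\lesssim1$. ∎

**Lemma 13.** *Under Assumption 5, for every fixed $L$ there is a constant $M_0$ with the following property. For every dyadic cube $Q$ of side $h\ge M_0h_n$ there are weights $w_i$, depending only on the design, with $|w_i|\lesssim1$. The corresponding vectors $u_Q=(w_i1_{x_i\in Q}/n_Q)_i$ satisfy*

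$$
|u_Q|^2\asymp\frac1{nh^d},\qquad u_Q^TC^{(j)}u_Q\asymp h^{2\nu+2j},\qquad0\le j\le L .
$$

*Moreover, every linear combination $u=\sum_Qy_Qu_Q$ over the cubes of side $h$ satisfies $u^TCu\lesssim h^{2\nu}\sum_Qy_Q^2$.*

*Proof.* Let $\mathcal P$ be the space of polynomials of degree less than $\lceil\sigma\rceil+L$. Rescale $Q$ to the unit cube, and let $\|\cdot\|_Q$ be the root mean square over its design points. Let $g(y)=\phi(M_0y)$, with $\phi$ as in the proof of Lemma 11 and $0\le\phi\le1$, where $M_0$ is a power of two. Thus $g=1$ on $[0,1/M_0]^d$, and $g=0$ on the part of the cube outside $[0,2/M_0]^d$.

The polynomials $P\in\mathcal P$ with $\|P\|_\infty=1$ on the cube are uniformly Lipschitz. So for $M_0$ large, each of them satisfies $|P|\ge1/2$ on some dyadic subcube of side $1/M_0$ on which $g$ vanishes. By Assumption 5, every subcube of this size contains a fixed fraction of the points of $Q$. It follows that, for every $P\in\mathcal P$,

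$$
\|P\|_Q\gtrsim\|P\|_\infty,\qquad\|g-P\|_Q\gtrsim\max\{\|P\|_\infty,\,1-\|P\|_\infty\}\ge\tfrac12 .
$$

Let $w_i$ be the residuals of the least squares fit of $g$ by $\mathcal P$ at the design points in $Q$. The fitted polynomial has $\|\cdot\|_Q$-norm at most one, so the weights are bounded and $\|w\|_Q\asymp1$. This gives the order of $|u_Q|^2$. Furthermore, $u_Q$ annihilates $\mathcal P$, and applying it to $g$ gives $\|w\|_Q^2\gtrsim1$. The lower bound on $u_Q^TC^{(j)}u_Q$ now follows from (16).

For the upper bounds we use the Bramble–Hilbert lemma of fractional order [8], combined with the Sobolev embedding. It states that, for $t>d/2$ and a cube $Q$ of side $h$, every $G\in H^t(Q)$ can be approximated uniformly on $Q$ by a polynomial of degree less than $t$, with error $O(h^{t-d/2}|G|_{H^t(Q)})$. Here $|G|_{H^t(Q)}$ is the Sobolev–Slobodeckij seminorm of the highest order. The squares of these seminorms over disjoint cubes add up to at most a multiple of $\|G\|^2_{H^t(\mathbb R^d)}$.

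Take $t=\sigma+j$. Since $u_Q$ annihilates $\mathcal P$ and has bounded $\ell_1$-norm,

$$
\sum_Q\Big(\sum_iu_{Q,i}G(x_i)\Big)^2\lesssim h^{2\nu+2j}\|G\|_{H^{\sigma+j}}^2 .
$$

The duality formula in (16) and the Cauchy–Schwarz inequality give the upper bound on $u_Q^TC^{(j)}u_Q$ and, with $j=0$, the last assertion. ∎

## References

[1] E. Anderes. On the consistent separation of scale and variance for Gaussian random fields. *Ann. Statist.* 38, 2010.

[2] F. Bachoc, M. Bevilacqua and D. Velandia. Composite likelihood estimation for a Gaussian process under fixed domain asymptotics. *J. Multivariate Anal.* 174, 2019.

[3] M. Bevilacqua, F. Cuevas-Pacheco and C. Caamaño-Carrillo. Fast stochastic nearest neighbor pairwise composite likelihood for massive spatial datasets. arXiv:2607.06142, 2026.

[4] G. Blom. Some properties of incomplete U-statistics. *Biometrika* 63, 1976.

[5] C.-Y. Chang and C.-L. Sung. Efficient deep Gaussian process surrogates via mini-batch latent MAP estimation. arXiv:2610.38038, 2026.

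[6] H. Chen, L. Zheng, R. Al Kontar and G. Raskutti. Gaussian process parameter estimation using mini-batch stochastic gradient descent: convergence guarantees and empirical benefits. *J. Mach. Learn. Res.* 23, 2022. arXiv:2111.10461.

[7] H.-S. Chen, D. G. Simpson and Z. Ying. Infill asymptotics for a stochastic process model with measurement error. *Statist. Sinica* 10, 2000.

[8] T. Dupont and R. Scott. Polynomial approximation of functions in Sobolev spaces. *Math. Comp.* 34, 1980.

[9] Efficient estimation for Gaussian fields under infill asymptotics: a unified theory. arXiv:2612.19977, 2026.

[10] C. G. Kaufman, M. J. Schervish and D. W. Nychka. Covariance tapering for likelihood-based estimation in large spatial data sets. *J. Amer. Statist. Assoc.* 103, 2008.

[11] C. Li, S. Sun and Y. Zhu. Fixed-domain posterior contraction rates for spatial Gaussian process model with nugget. *J. Amer. Statist. Assoc.* 119, 2024.

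[12] F. Liang, Y. Cheng, Q. Song, J. Park and P. Yang. A resampling-based stochastic approximation method for analysis of large geostatistical data. *J. Amer. Statist. Assoc.* 108, 2013.

[13] W.-L. Loh and S. Sun. Estimating the parameters of some common Gaussian random fields with nugget under fixed-domain asymptotics. *Bernoulli* 29, 2023.

[14] A. Nemirovski, A. Juditsky, G. Lan and A. Shapiro. Robust stochastic approximation approach to stochastic programming. *SIAM J. Optim.* 19, 2009.

[15] C. E. Rasmussen and C. K. I. Williams. *Gaussian Processes for Machine Learning.* MIT Press, 2006.

[16] M. L. Stein, Z. Chi and L. J. Welty. Approximating likelihoods for large spatial data sets. *J. R. Stat. Soc. B* 66, 2004.

[17] B. Szabo, A. Hadji and A. van der Vaart. Adaptation using spatially distributed Gaussian processes. arXiv:2312.14130, 2023.

[18] W. Tang, L. Zhang and S. Banerjee. On identifiability and consistency of the nugget in Gaussian spatial process models. *J. R. Stat. Soc. B* 83, 2021.

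[19] C. Varin, N. Reid and D. Firth. An overview of composite likelihood methods. *Statist. Sinica* 21, 2011.

[20] A. V. Vecchia. Estimation and model identification for continuous spatial processes. *J. R. Stat. Soc. B* 50, 1988.

[21] H. Zhang. Inconsistent estimation and asymptotically equal interpolations in model-based geostatistics. *J. Amer. Statist. Assoc.* 99, 2004.

[22] L. Zhang. Efficient estimation of stochastic volatility using noisy observations: a multi-scale approach. *Bernoulli* 12, 2006.

[23] L. Zhang, P. A. Mykland and Y. Aït-Sahalia. A tale of two time scales: determining integrated volatility with noisy high-frequency data. *J. Amer. Statist. Assoc.* 100, 2005.
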